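\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Uniform quotients and property $(\beta)$]{Uniform quotients and property $(\beta)$ of Rolewicz: a proof without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dilworth, Kutzarova and Randrianarivony that a uniform quotient of a Banach space with property $(\beta)$ is reflexive and can be renormed to have property $(\beta)$. The proof uses no graph or tree, no metric characterization and no separability. It also includes the construction of the norm, so that only textbook facts about weak topologies are assumed.
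\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be real Banach spaces, with closed unit balls $B_X$ and $B_Y$. A uniformly continuous map $f:X\to Y$ is a uniform quotient map \cite{BJLPS} if for each $r>0$ there is $c>0$ such that
$$f(x)+cB_Y\subseteq f(x+rB_X)\qquad\text{for all }x\in X.$$
When such a map exists, $Y$ is said to be a uniform quotient of $X$.

\medskip

Property $(\beta)$ is an asymptotic weakening of uniform convexity, due to Rolewicz \cite{Rol}. We work with Kutzarova's formulation \cite{Kut91}. Call a sequence $t$-separated if any two of its terms are at distance at least $t$. Then $X$ has property $(\beta)$ if for each $t>0$ there is $\delta\in(0,1)$ such that, for every $x\in B_X$ and every $t$-separated sequence $(x_n)$ in $B_X$,
$$\|x-x_n\|\le 2(1-\delta)\qquad\text{for some }n.$$

\medskip

Lima and Randrianarivony \cite{LR} brought this property to bear on uniform quotients through their fork argument. Dilworth, Kutzarova and Randrianarivony \cite{DKR} then proved that a uniform quotient $Y$ of a space with property $(\beta)$ is reflexive, and that it has an equivalent norm with property $(\beta)$ if it is separable. Their proof runs the fork argument on a Laakso-type graph. Separability was removed in \cite{DKLR17}. Baudier and Zhang \cite{BZ} showed how to replace the fork argument by a self-improvement argument on trees, in the manner of \cite{JS,Klo}, and Baudier and Gartland \cite{BG} developed an approach through a metric invariant of trees; see also \cite{BL}.

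The simplest earlier proof that we know is that of Zhang \cite{Zha}, which covers coarse quotients as well. It finds a tree in $Y$, lifts it to $X$, and prunes it repeatedly to improve its Lipschitz constant. Like the original proof, it obtains the tree from three substantial results: James' characterization of reflexivity, the embedding theorem of Baudier, Kalton and Lancien \cite{BKL}, and the linear description of the spaces with an equivalent $(\beta)$ norm in terms of the Szlenk index.

\medskip

Our observation is that no tree has to be built. One can lift \emph{sets} instead of points, asking only that the increment of $f$ land somewhere in a prescribed set, and the Szlenk derivation supplies suitable sets directly. In Section~\ref{szlenk} this reduces the nonlinear part of the theorem to one application of property $(\beta)$ and two short inductions. Neither James' theorem nor the embedding theorem is needed, and reflexivity comes out of the first induction. A reader willing to quote the linear result, as the earlier proofs do, may stop there. In Section~\ref{norm} we prove that result too, from an explicit formula. Taken together, the two sections rely only on the theorems of Hahn--Banach, Alaoglu and Goldstine.

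\section{The Szlenk index of the range space}\label{szlenk}

For a bounded subset $K$ of a dual space $Z^*$ and $\eps>0$, the Szlenk derived set of $K$ is
$$s_\eps(K)=\{z\in K:\ \diam(K\cap U)>\eps\text{ for every weak$^*$ open }U\ni z\}.$$
We do not require $K$ to be closed. The iterates of $s_\eps$ are denoted by $s_\eps^n$, with $s_\eps^0(K)=K$. As usual, $\Sz(Z)\le\omega$ means that for each $\eps>0$ there is an integer $n$ with $s_\eps^n(B_{Z^*})=\emptyset$.

\begin{thm}\label{main}
Suppose that the Banach space $X$ has an equivalent norm with property $(\beta)$, and that the Banach space $Y$ is a uniform quotient of $X$. Then $Y$ is reflexive and has an equivalent norm with property $(\beta)$.
\end{thm}

\begin{proof}
Renorming $X$ does not affect the class of uniform quotient maps, so we may assume that $X$ has property $(\beta)$. Now combine the next two propositions.
\end{proof}

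\begin{prop}\label{nonlinear}
If $Y$ is a uniform quotient of a Banach space $X$ with property $(\beta)$, then $Y$ is reflexive, $\Sz(Y^*)\le\omega$ and $\Sz(Y)\le\omega$.
\end{prop}

\begin{prop}[{\cite[Theorem 6.3]{DKLR14}, \cite[Theorem 4.2]{DKLR17}}]\label{linear}
A reflexive Banach space $Y$ with $\Sz(Y^*)\le\omega$ and $\Sz(Y)\le\omega$ has an equivalent norm with property $(\beta)$.
\end{prop}

The rest of this section proves Proposition~\ref{nonlinear}.

\subsection{Two properties of the derivation}
Both facts below are standard.

\begin{lem}\label{derivation}
Let $K\subseteq Z^*$ be bounded.
\begin{enumerate}
\item If a weak$^*$ open set $W$ meets $s_\eps^n(K)$, then $s_\eps^n(W\cap K)\ne\emptyset$.
\item If $s_{4\eps}(K)\ne\emptyset$, then finitely many closed balls of radius $\eps$ cannot cover $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By its definition, $s_\eps$ preserves inclusions and $W\cap s_\eps(K)\subseteq s_\eps(W\cap K)$. Iterating gives $W\cap s_\eps^n(K)\subseteq s_\eps^n(W\cap K)$.

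(2) Suppose that such a cover exists, and let $z\in K$. Delete from $Z^*$ those balls of the cover that miss $z$. What remains is a weak$^*$ open set $U\ni z$, and every point of $K\cap U$ is within $2\eps$ of $z$. Hence $z\notin s_{4\eps}(K)$.
\end{proof}

\subsection{Fork argument for sets}

Let $f:X\to Y$ be a uniform quotient map. After multiplying $f$ by a constant, we have
\begin{equation}\label{lift}
f(x)+B_Y\subseteq f(x+B_X)\qquad\text{for all }x\in X.
\end{equation}
Fix $\eps>0$. Choose $t>0$ such that $\|x-x'\|\le t$ implies $\|f(x)-f(x')\|\le\eps$. Cutting a segment into $2^k$ equal parts, we get for every integer $k\ge0$
\begin{equation}\label{upper}
\|x-x'\|\le 2^kt\quad\Longrightarrow\quad\|f(x)-f(x')\|\le 2^k\eps.
\end{equation}
Let $\delta$ correspond to $t$ in property $(\beta)$. Put $r_k=2^k(1-\delta)^k$, and fix an integer $m\ge0$ with $(1-\delta)^m\le t$.

\begin{definition}
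A set $S\subseteq Y$ is \emph{$k$-reachable} if for every $x\in X$ there is $x'\in X$ with
$$\|x'-x\|\le r_k\qquad\text{and}\qquad f(x')-f(x)\in S.$$
It is \emph{$k$-spread} if $S\setminus(F+2^k\eps B_Y)$ is $k$-reachable for every finite set $F\subseteq Y$.
\end{definition}

Both properties pass to larger sets, and a $k$-spread set is $k$-reachable.

\begin{lem}\label{fork}
\mbox{}
\begin{enumerate}
\item A set that meets $B_Y$ is $0$-reachable.
\item If $A$ is $k$-reachable and $S-v$ is $k$-spread for every $v\in A$, then $S$ is $(k+1)$-reachable.
\item No set is $m$-spread.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is \eqref{lift}. Item (3) follows from \eqref{upper} by taking $F=\{0\}$, since $r_m\le 2^mt$.

For (2), let $x\in X$. Choose $x_0$ with $\|x_0-x\|\le r_k$ and $v:=f(x_0)-f(x)\in A$. Since $S-v$ is $k$-spread, we can choose $x_1,x_2,\dots$ one after another so that
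$$\|x_n-x_0\|\le r_k,\qquad f(x_n)-f(x_0)\in S-v,$$
and $\|f(x_n)-f(x_i)\|>2^k\eps$ for $1\le i<n$. By \eqref{upper}, $\|x_n-x_i\|>2^kt\ge r_kt$. Property $(\beta)$, applied in the ball $x_0+r_kB_X$, gives $n\geq 1$ with
$$\|x_n-x\|\le2(1-\delta)r_k=r_{k+1}.$$
Moreover $f(x_n)-f(x)\in S$.
\end{proof}

\subsection{Reflexivity and the index of $Y^*$}

Here the sets to be reached are dilates of weak$^*$ open subsets of $Y^{**}$.

\begin{lem}\label{bidual}
Let $K_0,K_1,\dots$ be subsets of $B_{Y^{**}}$. Suppose that, whenever a weak$^*$ open set $U$ meets $K_{k+1}$, the set $U\cap K_k$ is not contained in $F+\eps B_{Y^{**}}$ for any finite $F\subseteq Y$. Then $K_{m+1}=\emptyset$.
\end{lem}

\begin{proof}
We show by induction on $k$ that $2^k(U\cap Y)$ is $k$-reachable for every weak$^*$ open $U$ that meets $K_k$. For $k=0$, Goldstine's theorem shows that $U$ meets $B_Y$, and Lemma~\ref{fork}(1) applies.

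Assume the claim for $k$, and let $U$ meet $K_{k+1}$. Shrinking $U$, we may suppose it convex. Put $T=2^k(U\cap Y)$. For each finite $F\subseteq Y$, the set
$$U\setminus(2^{-k}F+\eps B_{Y^{**}})$$
is weak$^*$ open and meets $K_k$. The claim for $k$, applied to this set, says that $T\setminus(F+2^k\eps B_Y)$ is $k$-reachable. Thus $T$ is $k$-spread. By convexity, $T\subseteq 2T-v$ for every $v\in T$. So Lemma~\ref{fork}(2), with $A=T$, shows that $2T$ is $(k+1)$-reachable, which completes the induction.

Along the way we found a $k$-spread set whenever $K_{k+1}\ne\emptyset$. Hence $K_{m+1}=\emptyset$ by Lemma~\ref{fork}(3).
\end{proof}

\subsection{The index of $Y$}

For $K\subseteq B_{Y^*}$ and a closed subspace $E\subseteq Y$ of finite codimension, let
$$S_k(K,E)=\{v\in E:\ y^*(v)>2^{k+1}\eps\text{ for some }y^*\in K\}.$$
In this subsection we write $s$ for $s_{12\eps}$.

\begin{lem}\label{dual}
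If $s^{2^k}(K)\ne\emptyset$, then $S_k(K,E)$ is $k$-spread for every $E$.
\end{lem}

\begin{proof}
For given $k$ and $K$, it is enough to show that $S_k(K,E)$ is $k$-reachable for every $E$. Indeed, let $F\subseteq Y$ be finite. Take a norming functional for each $w\in F$, and let $E'$ be the intersection of $E$ with their kernels. For $v\in S_k(K,E')$ and $w\in F$ we have $\|v-w\|\ge\|w\|$, and therefore $2\|v-w\|\ge\|v\|>2^{k+1}\eps$. So $S_k(K,E')\subseteq S_k(K,E)\setminus(F+2^k\eps B_Y)$.

We now argue by induction. Let $k=0$. By Lemma~\ref{derivation}(2), finitely many balls of radius $3\eps$ cannot cover $K$. Since $K$ is bounded and $E^\perp$ is finite-dimensional, some $y^*\in K$ must satisfy $\|y^*|_E\|=\dist(y^*,E^\perp)>2\eps$. Then $S_0(K,E)$ meets $B_Y$, so it is $0$-reachable.

Assume the lemma for $k$, and let $s^{2^{k+1}}(K)\ne\emptyset$. The induction hypothesis applies to $s^{2^k}(K)$, so $A=S_k(s^{2^k}(K),E)$ is $k$-reachable. For $v\in A$, the weak$^*$ open set
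$$W=\{y^*\in Y^*:\ y^*(v)>2^{k+1}\eps\}$$
meets $s^{2^k}(K)$. By Lemma~\ref{derivation}(1) and the induction hypothesis, $S_k(W\cap K,E)$ is $k$-spread. The definition of $W$ gives
$$S_k(W\cap K,E)\subseteq S_{k+1}(K,E)-v.$$
Hence $S_{k+1}(K,E)$ is $(k+1)$-reachable by Lemma~\ref{fork}(2).
\end{proof}

\subsection{Proof of Proposition \ref{nonlinear}}

If some $y^{**}\in B_{Y^{**}}$ had $\dist(y^{**},Y)>\eps$, the constant sequence $K_k=\{y^{**}\}$ would contradict Lemma~\ref{bidual}. By Lemma~\ref{derivation}, the sets $K_k=s_{4\eps}^k(B_{Y^{**}})$ satisfy the hypothesis of Lemma~\ref{bidual}, so $s_{4\eps}^{m+1}(B_{Y^{**}})=\emptyset$. Lemmas~\ref{dual} and~\ref{fork}(3) give $s_{12\eps}^{2^m}(B_{Y^*})=\emptyset$. As $\eps>0$ was arbitrary, these three facts say that $Y$ is reflexive, that $\Sz(Y^*)\le\omega$, and that $\Sz(Y)\le\omega$. \qed

\begin{rmk}
The configuration in Lemma~\ref{fork}(2) is the fork of \cite{LR}, and the gain of a factor $1-\delta$ at each doubling is the self-improvement of \cite{JS,Klo,BZ,Zha}. Lemmas~\ref{bidual} and~\ref{dual} are counterparts of the $c_0$-like and $\ell_1$-like embeddings in \cite[Section 2]{BKL}. Those embeddings need almost biorthogonal systems on trees, with estimates between all pairs of branches, followed by a gluing of finite trees. Here each branch is chosen after the previous ones are known, and only has to avoid finitely many balls.
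\end{rmk}

\section{Removing the use of renorming theory}\label{norm}

The published proofs of Proposition~\ref{linear} combine the renorming theorem of \cite{KOS,Raj}, a way of merging two norms such as Asplund averaging \cite{Asp}, and Kutzarova's theorem \cite{Kut90} that a nearly uniformly convex and nearly uniformly smooth norm has property $(\beta)$. We perform the three steps at once. The use of derived sets to build convex functions goes back to \cite{Lan,GKL}, the small perturbation of a conjugate function is Asplund's device, and the two cases at the end of Lemma~\ref{function} correspond to Kutzarova's two hypotheses.

Let $Y$ be as in Proposition~\ref{linear}. All limits over $n$ are taken along a fixed free ultrafilter, and ``for most $n$'' refers to that ultrafilter. By reflexivity, bounded sequences in $Y$ and in $Y^*$ have weak limits.

Let $B$ be $B_Y$ or $B_{Y^*}$. The \emph{$\eps$-rank} of $z\in B$ is $\rho(z)=\max\{k: z\in s_\eps^k(B)\}$. The function $\rho$ is bounded by hypothesis. It is even and weakly upper semicontinuous, because the derived sets are symmetric and weakly closed. If $z_n\to z$ weakly in $B$, then one of the following holds for most $n$:
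\begin{itemize}
\item[(i)] $\rho(z_n)\le\rho(z)-1$;
\item[(ii)] $\rho(z_n)=\rho(z)$ and $\|z_n-z\|\le\eps$.
\end{itemize}
Indeed, $z$ has a weakly open neighborhood that meets $s_\eps^{\rho(z)}(B)$ in a set of diameter at most $\eps$, and this neighborhood misses $s_\eps^{\rho(z)+1}(B)$.

\begin{lem}\label{function}
For each $\eps>0$ there are $b>0$ and an even, convex, $1$-Lipschitz function $\Phi$ on $Y$ such that
\begin{equation}\label{gain}
\lim_n\Big[\Phi(y)+\Phi(y_n)-2\Phi\Big(\frac{y+y_n}{2}\Big)\Big]\ge b
\end{equation}
for every $y\in B_Y$ and every $16\eps$-separated sequence $(y_n)$ in $B_Y$.
\end{lem}

\begin{proof}
Let $\rho$ be the $\eps$-rank on $B_Y$, and choose $a\in(0,1)$ with $a\rho\le\eps$. Put $\eta=a\eps/3$. Let $\sigma$ be the $\eta$-rank on $B_{Y^*}$, and choose $b\in(0,\eta]$ with $b\sigma\le\eta$. Define
$$H(y^*)=\max_{z\in B_Y}\big[y^*(z)+a\rho(z)\big],\qquad
\Phi(y)=\max_{y^*\in B_{Y^*}}\big[y^*(y)-H(y^*)+b\sigma(y^*)\big].$$
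Both functions are even, convex, $1$-Lipschitz and weakly lower semicontinuous, and the maxima are attained by weak compactness. Note that $H(y^*)\ge\|y^*\|$.

First, if $y^*\in Y^*$ and $e_n^*\to0$ weakly in $B_{Y^*}$, then
\begin{equation}\label{smooth}
\lim_n H\big((1-a)y^*+ae_n^*\big)\le(1-a)H(y^*)+2a\eps.
\end{equation}
To see this, let $z_n$ attain the maximum on the left, and let $z$ be the weak limit of $(z_n)$. In case (i) we use $e_n^*(z_n)\le1$, and in case (ii) we use $e_n^*(z_n)\le e_n^*(z)+\eps$. Either way $\lim_n[e_n^*(z_n)+\rho(z_n)]\le\rho(z)+\eps$. So the left side of \eqref{smooth} is at most
$$(1-a)y^*(z)+a\rho(z)+a\eps\le(1-a)H(y^*)+a^2\rho(z)+a\eps,$$
and $a\rho(z)\le\eps$ gives \eqref{smooth}.

Now let $y$ and $(y_n)$ be as in the statement, and let $w$ be the weak limit of $(y_n)$. Then $\|y_n-w\|\ge8\eps$ with at most one exception. Choose $u_n^*\in B_{Y^*}$ norming $y_n-w$, and let $u^*$ be the weak limit of $(u_n^*)$. The functionals $e_n^*=(u_n^*-u^*)/2\in B_{Y^*}$ are weakly null, and $\lim_n e_n^*(y_n)\ge4\eps$. Given $y^*\in B_{Y^*}$, use $(1-a)y^*+ae_n^*$ in the definition of $\Phi(y_n)$. By \eqref{smooth}, and since $y^*(w)\le H(y^*)$,
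\begin{equation}\label{convex}
\lim_n\Phi(y_n)\ge(1-a)\big[y^*(w)-H(y^*)\big]+2a\eps\ge y^*(w)-H(y^*)+2a\eps.
\end{equation}

Finally, let $y_n^*$ attain the maximum defining $\Phi((y+y_n)/2)$, and let $y^*$ be the weak limit of $(y_n^*)$. The affine function $\ell_n=y_n^*-H(y_n^*)+b\sigma(y_n^*)$ lies below $\Phi$ and agrees with it at $(y+y_n)/2$. The bracket in \eqref{gain} is therefore the sum of the nonnegative terms $\Phi(y)-\ell_n(y)$ and $\Phi(y_n)-\ell_n(y_n)$. Apply the alternative (i)--(ii) to $\sigma$ and $(y_n^*)$.
\begin{itemize}
\item If $\sigma(y_n^*)\le\sigma(y^*)-1$ for most $n$, then lower semicontinuity of $H$ gives
$$\lim_n\ell_n(y)\le y^*(y)-H(y^*)+b\sigma(y^*)-b\le\Phi(y)-b.$$
\item If $\|y_n^*-y^*\|\le\eta$ for most $n$, then $b\sigma\le\eta$ and \eqref{convex} give
$$\lim_n\ell_n(y_n)\le y^*(w)-H(y^*)+3\eta\le\lim_n\Phi(y_n)-a\eps.$$
\end{itemize}
Since $b\le a\eps$, we have \eqref{gain} in both cases.
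\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $\Phi_j$ and $b_j$ be given by Lemma~\ref{function} for $\eps=2^{-j}$, and set
$$\Psi(y)=\|y\|+\sum_{j\ge1}2^{-j}\big(\Phi_j(y)-\Phi_j(0)\big).$$
This function is even, convex and $2$-Lipschitz, and $\|y\|\le\Psi(y)\le2\|y\|$. Hence $\{\Psi\le1\}$ is the unit ball of a norm $|\cdot|$ with $\|y\|\le|y|\le2\|y\|$.

Given $t>0$, choose $j$ with $32\cdot2^{-j}\le t$, and put $\gamma=2^{-j-3}b_j$. Suppose that $|y|\le1$, that $|y_n|\le1$, and that $(y_n)$ is $t$-separated for $|\cdot|$. Then \eqref{gain} applies to $\Phi_j$, $-y$ and $(y_n)$, so the bracket exceeds $b_j/2$ for some $n$. The other summands of $\Psi$ are convex, so $p=(y_n-y)/2$ satisfies $\Psi(p)\le1-2\gamma$. As $\Psi$ is $2$-Lipschitz and $\|p\|\le1$, it follows that $\Psi((1+\gamma)p)\le1$. Thus $|y-y_n|\le2/(1+\gamma)$, and $|\cdot|$ has property $(\beta)$.
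\end{proof}

\end{document}
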